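\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Stable hypersurfaces with spherical boundary]
{Stable Simply Connected Immersions of Constant Mean Curvature with
Spherical Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study immersed $n$-dimensional hypersurfaces of constant mean curvature
that span a round $(n-1)$-sphere in a space form. For $n\ge4$ we show that
every stable one with vanishing first Betti number is a totally umbilical
cap. This carries the theorem of Al\'{\i}as, L\'opez and Palmer on stable
disks into all dimensions $n\ge4$. Stability can be weakened to the
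requirement that the Morse index be at most $n-3$.
\end{abstract}

\maketitle

\section{Overview}

A weightless drop pinned along a round rim has a free surface of constant
mean curvature, and the evident equilibria are spherical caps. We ask
whether there are other stable equilibria when the free surface has
dimension greater than two and is allowed to cross itself.

Let $M$ be the simply connected space form of dimension $n+1$ and curvature
$\kappa\in\{0,-1,1\}$. Let $D$ be a closed geodesic ball of radius $R$ in a
totally geodesic hypersurface $\Pi\subset M$, with $R<\pi/2$ if $\kappa=1$,
and put $\Gamma=\partial D$. Throughout, $\Sigma$ is a compact, connected,
orientable $n$-manifold, immersed in $M$ smoothly up to the boundary, with
$\partial\Sigma$ mapped diffeomorphically onto $\Gamma$. We suppose
$\Sigma$ to be stationary for area under the variations that fix the
boundary and the enclosed volume. Its mean curvature vector is then $nHN$,
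where $N$ is a unit normal and $H$ is a constant. We call $\Sigma$ a
{\em cap} if it is embedded as a ball in a totally umbilical hypersurface;
$D$ itself is an example.

The second variation is
$$
 Q(f)=\int_\Sigma |\nabla f|^2-(|A|^2+n\kappa)f^2,\qquad f\in H^1_0(\Sigma),
$$
where $A$ is the second fundamental form. The {\em index} of $\Sigma$ is the
number of negative Dirichlet eigenvalues of $Q$. We say that $\Sigma$ is
{\em stable} if $Q(f)\ge0$ whenever $\int_\Sigma f=0$. A stable hypersurface
has index at most one.

Closed stable hypersurfaces are round, by the theorems of Barbosa, do Carmo
and Eschenburg \cite{BC,BCE}. The corresponding assertion with boundary is
one of the three spherical cap conjectures; in the other two, stability is
replaced by embeddedness or by disk type. They are surveyed in \cite{Lo1},
where it is also noted that such problems can be posed in all dimensions and
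space forms. Kapouleas \cite{Ka} showed that a circle bounds non-spherical
immersed surfaces of higher genus. Al\'{\i}as, L\'opez and Palmer \cite{ALP}
proved in 1999 that for $n=2$ every stable disk is a cap. Espinar \cite{Es}
and Maximo and Nunes \cite{MN} have recently removed stability from that
theorem in $\R^3$, and L\'opez \cite{Lo2} has done so in the other two
space forms.

The proofs for disks use tools peculiar to surfaces, such as the Hopf
differential and the Lawson correspondence. Hopf's theorem on immersed
spheres is itself false for $n\ge3$, as Hsiang showed \cite{Hs}. The
uniqueness results known to us in higher dimensions rest on assumptions
about position or convexity; see Koiso \cite{Ko} and Cruz and Nelli
\cite{CN}, and \cite{ALM} for the higher order mean curvatures. To our
knowledge it has not been decided, for any $n\ge3$, whether a stable
immersed $n$-ball must be a cap. We answer this question for every $n\ge4$,
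under a weaker topological assumption.

\medskip
\noindent{\bf Hypothesis A.} {\em $H_1(\Sigma;\R)=0$.}
\medskip

The proof uses only one consequence of this assumption. Surface tension and
pressure together exert a force across each closed $(n-1)$-cycle in
$\Sigma$, which depends only on the homology class of the cycle \cite{KKS}.
Its component along the axis of $\Gamma$ is the period of a closed
$(n-1)$-form $\tau$, defined in Section~\ref{boundary}.

\medskip
\noindent{\bf Hypothesis B.} {\em The axial force across every closed cycle
vanishes; that is, $\tau$ is exact.}
\medskip

Hypothesis A implies Hypothesis B. Indeed, $H^{n-1}(\Sigma;\R)$ is
isomorphic to $H_1(\Sigma,\partial\Sigma;\R)$, and this is a quotient of
$H_1(\Sigma;\R)$ because $\partial\Sigma$ is connected. In place of
stability we shall need only the following.

\medskip
\noindent{\bf Index Condition.} {\em $n\ge4$, and the index of $\Sigma$ is
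at most $n-3$.}
\medskip

Our main result is that {\em under the Index Condition and either of the two
hypotheses, $\Sigma$ is a cap.} No restriction is placed on $H$, on the
area, or on the position of $\Sigma$, which may cross $\Pi$, $\Gamma$ and
itself.

The argument is outlined in Section~\ref{outline}. Section~\ref{boundary}
collects the relations that hold along $\Gamma$ and disposes of the
rotational case. The main result is proved in Section~\ref{main}. In
Section~\ref{general} we allow arbitrary topology, and obtain the same
conclusion provided the conormal of $\Sigma$ makes at most one full turn
about $\Gamma$. A standard topological fact is recalled in the Appendix.

Two cases are left open. The method does not reach stable hypersurfaces of
dimension $n=3$. For $n\ge4$ it does not exclude a stable hypersurface that
violates both Hypothesis B and the condition of Section~\ref{general}.

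\section{Outline of proof: the Euclidean case}\label{outline}

Write the points of $\R^{n+1}$ as $(y,z)\in\R^n\times\R$, with
$\Gamma=\{|y|=R,\ z=0\}$. Rotations of $y$ preserve $\Gamma$, and so, as in
\cite{ALP}, their normal components lie in the null space of $Q$.

The first step is to produce symmetry. The rotations of a three-dimensional
subspace $E\subset\R^n$ have two-spheres as orbits. Following an idea of
Lawson and Simons \cite{LS}, we sum $Q$ over the normal components of the
three conformal gradient fields of these spheres. The sum is negative unless
$\Sigma$ is invariant under the rotations of $E$. A theorem of Borsuk--Ulam
type provides an $E$ for which all three test functions are orthogonal to
the first $n-3$ eigenfunctions. Hence $\Sigma$ is invariant under a copy of
$SO(3)$. A second use of the index leaves two possibilities. Either $\Sigma$
is rotational, and then it is a cap, or it is invariant under $SO(n-1)$ and
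monotone in the remaining angle $\phi\in[0,\pi]$. Symmetry of this kind has
been derived from the Borsuk--Ulam theorem by Pacella and Weth \cite{PW} for
semilinear equations with a convexity property, and by Mari\c{s} \cite{Ma}
for constrained minimizers. Those arguments use reflections; ours does not.

The second step excludes the monotone case. The orbit space is then a
surface $S$, bounded by a half circle $\gamma\subset\Gamma$ and by the set
$C$ of fixed points. The interior of $S$ is locally a graph over the
$(r,z)$-plane, where $r=|y|$. Under Hypothesis B the axial force has a
potential $\Psi$ on $S$ that vanishes on $C$. (A potential for the force is
also used, in a different way, in \cite{MN}.) We find that $\Psi_r>0$
wherever $\Psi_z=0$ and $|H|r<1$, and that the critical points of $\Psi$
interior to $\gamma$ are saddles. It follows that $\Psi\ge0$ on $\gamma$.
But $\int_0^\pi\Psi\sin\phi\,d\phi$ is a multiple of the torque exerted by
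$\Sigma$ on $\Gamma$, which is zero. Thus $\Psi$ vanishes on $\gamma$, and
this contradicts monotonicity.

\section{The boundary data; the rotational case}\label{boundary}

From now on $n\ge4$. If $\kappa=\pm1$ we realize $M$ as (a component of) the
quadric $\kappa x_0^2+x_1^2+\dots+x_{n+1}^2=\kappa$, with the metric
$\kappa\,dx_0^2+dx_1^2+\dots+dx_{n+1}^2$. If $\kappa=0$ we put $x_0=1$. We
take $\Pi=\{x_{n+1}=0\}$, center $D$ at $(1,0,\dots,0)$, and write
$y=(x_1,\dots,x_n)\in\R^n$. Let $r$ be the distance from the {\em axis}
$\{y=0\}$. Then $y=s(r)\omega$ with $|\omega|=1$, where $s(r)=r$, $\sinh r$,
$\sin r$ for $\kappa=0,-1,1$ respectively. With $c=s'$, the metric is
\begin{equation}\label{metric}
 dr^2+c^2dz^2+s^2\,|d\omega|^2,
\end{equation}
and $\Gamma=\{r=R,\ z=0\}$. These coordinates are valid for $r>0$; if
$\kappa=1$ we also require $r<\pi/2$ and take $z$ modulo $2\pi$. The field
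$Z=\partial_z$ extends to a Killing field on $M$. We set
$$
 e_r=\partial_r,\quad e_z=Z/c,\quad N_r=\ip N{e_r},\quad N_z=\ip N{e_z},
 \quad h(r)=Hs(r)/c(r).
$$

Let $\nu$ be the exterior unit conormal of $\Sigma$. Since $\Gamma$ is
simply connected, there is a smooth function $\theta:\Gamma\to\R$ such that,
for a suitable choice of the sign of $N$,
\begin{equation}\label{angle}
 \nu=\cos\theta\,e_r+\sin\theta\,e_z,\qquad
 N=-\sin\theta\,e_r+\cos\theta\,e_z\qquad\text{on }\Gamma .
\end{equation}

By a {\em rotation field} we mean a Killing field generated by the action of
$SO(n)$ on $y$. We write $L=\Delta+|A|^2+n\kappa$.

\begin{lemma}\label{jacobi}
Let $K$ be a rotation field and $u=\ip KN$. Then $Lu=0$ on $\Sigma$, and on
$\Gamma$ we have $u=0$ and $\partial_\nu u=-K\theta$.
\end{lemma}

\begin{proof}
The first two assertions hold because the flow of $K$ preserves mean
curvature and preserves $\Gamma$. By the symmetry of $A$,
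$$
 \partial_\nu u=\ip{\nabla_\nu K}N+\ip\nu{\nabla_KN}.
$$
In the metric \eqref{metric} the vectors $\nabla_\nu K$, $\nabla_Ke_r$ and
$\nabla_Ke_z$ are multiples of $K$. The result now follows from
\eqref{angle}.
\end{proof}

We next introduce the axial force. Define vector fields tangent to $\Sigma$
by
$$
 G=s\,(N_re_z-N_ze_r),\qquad F=Z-\ip ZN N+HG,
$$
and put $\tau=\iota_F\vol_\Sigma$. Thus
\begin{equation}\label{force}
 F=c\,\bigl[\,e_z-N_zN+h\,(N_re_z-N_ze_r)\,\bigr],
\end{equation}
and substitution of \eqref{angle} gives
\begin{equation}\label{forcebdry}
 F=c\,(\sin\theta-h)\,\nu\qquad\text{on }\Gamma .
\end{equation}
The following is a form of the balancing formula of \cite{KKS}.

\begin{lemma}\label{balance}
The field $F$ extends smoothly to all of $\Sigma$, and $\dv F=0$. Moreover,
\begin{equation}\label{flux}
 \int_\Gamma\bigl(\sin\theta-h(R)\bigr)=0,\qquad
 \int_\Gamma e^{i\theta}\omega_j=0\quad(j=1,\dots,n).
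\end{equation}
\end{lemma}

\begin{proof}
Up to a fixed sign, the contraction of $\vol_M$ with $s\,e_r\wedge e_z$ is
the form
$$
 \Lambda=s^n\,\vol_{S^{n-1}}
 =\sum_{j=1}^n(-1)^{j-1}x_j\,
 dx_1\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_n ,
$$
which is smooth on $M$. Its restriction to $\Sigma$ is
$\pm\iota_G\vol_\Sigma$, so $G$ and $F$ are smooth. Since
$d\Lambda=\pm n\,\iota_Z\vol_M$, we have $\dv G=\pm n\ip ZN$, with a sign
that does not depend on the hypersurface. On $D$, with $N=e_z$, we have
$G=-se_r$ and $\dv G=-nc$. Hence $\dv G=-n\ip ZN$ in general.

The tangential part of any Killing field $Y$ has divergence $nH\ip YN$.
Taking $Y=Z$ we obtain $\dv F=0$, and \eqref{forcebdry} then gives the first
relation in \eqref{flux}. Also, $\iota_Y\vol_M$ is closed and therefore
exact on $M$, so that
$$
 \int_\Gamma\ip Y\nu=nH\int_\Sigma\ip YN=\pm nH\int_D\ip Y{e_z}.
$$
For $Y=x_0\partial_j-\kappa x_j\partial_0$ we have $\ip Y{e_z}=0$ on $D$ and
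$\ip Y\nu=\omega_j\cos\theta$ on $\Gamma$. For
$Y=x_j\partial_{n+1}-x_{n+1}\partial_j$ we have $Y=x_je_z$ on $D$, and so
$\ip Y\nu=s(R)\,\omega_j\sin\theta$. In both cases the integral over $D$
vanishes.
\end{proof}

The last lemma of this section is well known.

\begin{lemma}\label{rotational}
If every rotation field is tangent to $\Sigma$, then $\Sigma$ is a cap.
\end{lemma}

\begin{proof}
By Lemma~\ref{jacobi}, $\theta$ is constant, and $\sin\theta=h(R)$ by
\eqref{flux}. Let $M_0$ be the complete totally umbilical hypersurface that
contains $\Gamma$ and has the normal $N$ along it. Its mean curvature equals
the normal curvature of $\Gamma$, which is $(c/s)\sin\theta=H$. The profile
curves of $\Sigma$ and $M_0$ therefore satisfy the same second order
equation with the same initial data, and they agree near $\Gamma$. Since the
interior of $\Sigma$ is analytic, $\Sigma$ is immersed into $M_0$.

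Adding a point at infinity if necessary, we regard $M_0$ as an $n$-sphere,
which $\Gamma$ divides into two balls. A collar of $\partial\Sigma$ is
mapped into one of them. Attaching the other to $\Sigma$, we obtain a local
homeomorphism from a closed connected manifold to the $n$-sphere. This is a
covering, hence a homeomorphism, and so $\Sigma$ is embedded as a ball.
\end{proof}

\section{The case of vanishing axial force}\label{main}

\subsection{Preliminary lemmas}
Let $\psi_1,\dots,\psi_{n-3}$ be the first $n-3$ Dirichlet eigenfunctions of
$Q$, and let $\mathcal H\subset H^1_0(\Sigma)$ consist of the functions
$L^2$-orthogonal to them. Under the Index Condition the remaining
eigenvalues are nonnegative, so that
\begin{equation}\label{positive}
 Q(f)\ge0\ \text{ for }f\in\mathcal H,\quad
 \text{with equality only if }Lf=0 .
\end{equation}
For a function with values in a Euclidean space, $Q$ will denote the sum
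over its components in an orthonormal basis. For a subspace $E\subset\R^n$,
let $y_E$ and $N_E$ be the orthogonal projections onto $E$ of $y$ and of
$dy(N)$. The components of $y_E\wedge N_E$ are the normal components of the
rotation fields of $E$.

Suppose that $\dim E=3$. Where $y_E\ne0$ we put
$$
 \rho=|y_E|,\qquad \sigma=y_E/\rho,\qquad
 \xi=N_E-\ip{N_E}\sigma\sigma,\qquad v_E=\rho\,\xi .
$$
On the set $\{y_E=0\}$, which has measure zero in $\Sigma$, we put $v_E=0$.
The map $(a,b)\mapsto|a|b-\ip ab a/|a|$, extended by zero at $a=0$, is
locally Lipschitz. Hence $v_E:\Sigma\to E$ is Lipschitz, and it depends
continuously on $E$ in the uniform norm.

\begin{lemma}\label{trace}
The function $v_E$ vanishes on $\partial\Sigma$, and
$$
 Q(v_E)=-\int_\Sigma|\xi|^4 .
$$
\end{lemma}

\begin{proof}
Write $v=v_E$ and $u=y_E\wedge N_E=\sigma\wedge v$. Then $|u|=|v|$. By
Lemma~\ref{jacobi}, $u$ vanishes on $\partial\Sigma$ and $Q(u)=0$. Thus $v$
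vanishes on $\partial\Sigma$, and
$Q(v)=\int_\Sigma(|\nabla v|^2-|\nabla u|^2)$.

Let a prime denote differentiation in a direction tangent to $\Sigma$. Since
$\ip\sigma{\sigma'}=\ip\sigma v=0$, the two terms of
$u'=\sigma'\wedge v+\sigma\wedge v'$ are orthogonal, and
$\ip\sigma{v'}=-\ip{\sigma'}v$. Therefore
\begin{equation}\label{pointwise}
 |v'|^2-|u'|^2=2\ip{\sigma'}v^2-|\sigma'|^2|v|^2 .
\end{equation}
Fix a point, and let $a\in E$ be orthogonal to $\sigma$ at that point. The
gradient of $\ip\sigma a$ on $\Sigma$ is there the tangential part of
$a/\rho$, whose squared length is $(|a|^2-\ip a\xi^2)/\rho^2$. Summing over
an orthonormal basis of the tangent space, we obtain
$$
 \sum\ip{\sigma'}v^2=|\xi|^2-|\xi|^4,\qquad
 \sum|\sigma'|^2|v|^2=(2-|\xi|^2)\,|\xi|^2 .
$$
By \eqref{pointwise}, $|\nabla v|^2-|\nabla u|^2=-|\xi|^4$.
\end{proof}

\begin{lemma}\label{three}
Under the Index Condition, there is a three-dimensional subspace
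$E\subset\R^n$ whose rotation fields are tangent to $\Sigma$.
\end{lemma}

\begin{proof}
The $n-3$ vectors $\int_\Sigma\psi_jv_E$ lie in $E$ and depend continuously
on $E$. By the fact recalled in the Appendix, there is an $E$ for which they
all vanish. The components of $v_E$ then belong to $\mathcal H$. By
\eqref{positive} and Lemma~\ref{trace} we have $\xi\equiv0$, and hence
$y_E\wedge N_E\equiv0$.
\end{proof}

Let $V\supset E$ be maximal among the subspaces of $\R^n$ whose rotation
fields are tangent to $\Sigma$, and let $m=\dim V\ge3$. From here on we
write $\rho=|y_V|$ and $\sigma=y_V/\rho$.

Since $\Sigma$ is only immersed, we pause to describe the action on
$\Sigma$ itself. The rotation fields of $V$ define vector fields on $\Sigma$
that are tangent to $\partial\Sigma$. They generate an action of the
universal covering group of $SO(V)$, for which the immersion is equivariant.
An orbit on which $\rho>0$ covers a round $(m-1)$-sphere, and is therefore
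mapped diffeomorphically onto it. Points at which $\rho=0$ are fixed. Thus
$SO(V)$ acts on $\Sigma$, and each point has the same stabilizer as its
image in $M$. At a fixed point $N$ is invariant, so that $N_V=0$ and
$y_V:\Sigma\to V$ is a submersion there. The fixed set
$$
 C=\{p\in\Sigma:\rho(p)=0\}
$$
consequently has codimension $m$ (or is empty), and its complement is
connected.

\begin{lemma}\label{alternative}
Under the Index Condition, either $V=\R^n$, or the coordinates in $\R^n$ can
be chosen so that $V=\{x_1=0\}$ and the function
$$
 u=\ip KN,\qquad K=x_1\partial_2-x_2\partial_1,
$$
is nonnegative and not identically zero on the part of $\Sigma$ where
$x_2>0$.
\end{lemma}

\begin{proof}
Suppose $V\ne\R^n$. Off $C$ we have $N_V=\ip{N_V}\sigma\sigma$. Hence for
$b$ in the orthogonal complement $V^\perp\subset\R^n$ we may write
$$
 \ip yb N_V-\ip Nb\,y_V=U_b\,\sigma ,
$$
where the scalar function $U_b$ is $SO(V)$-invariant and linear in $b$. The
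left side is smooth and vanishes on $C$. Its components are the normal
components of the rotation fields of the planes spanned by $b$ and a vector
of $V$. By the maximality of $V$, $U_b\not\equiv0$ when $b\ne0$. The
identity
$$
 |\nabla(U_b\sigma)|^2=|\nabla U_b|^2+(m-1)\,U_b^2/\rho^2
$$
shows that $U_b$, extended by zero on $C$, is Lipschitz. It vanishes on
$\partial\Sigma$. Since $Q(U_b\sigma)=0$, the same identity gives
\begin{equation}\label{negative}
 Q(U_b)=-(m-1)\int_\Sigma U_b^2/\rho^2<0\qquad(b\ne0).
\end{equation}

We claim that no $U_b$ changes sign. Suppose that $U_{b_0}$ does, and for
$w\in V$ put $f_w=\max(U_{b_0},0)\,\ip\sigma w$. This function is Lipschitz
and vanishes on $\partial\Sigma$. By Lemma~\ref{jacobi},
$$
 Q(f_w)=Q\bigl(f_w,\;U_{b_0}\ip\sigma w\bigr)=0 .
$$
Also $Q(f_w,U_b)=0$ for every $b$, since this expression is an
$SO(V)$-invariant linear function of $w$. The pairs
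$(b,w)\in V^\perp\times V$ form a space of dimension $n$, while $\mathcal H$
has codimension $n-3$. Thus $U_b+f_w\in\mathcal H$ for some nonzero pair.
As $Q(U_b+f_w)=Q(U_b)$, it follows from \eqref{positive} and
\eqref{negative} that $b=0$, $w\ne0$ and $Lf_w=0$. But $f_w$ vanishes on an
open set without vanishing identically, contrary to unique continuation.
This proves the claim.

The linear function $b\mapsto\int_\Sigma U_b$ is therefore injective, and
$\dim V^\perp=1$. We take as first coordinate vector the unit vector
$b\in V^\perp$ with $U_b\ge0$. Then $u=U_b\,x_2/\rho$.
\end{proof}

We refer to the second alternative as the {\em monotone case}, and assume it
for the rest of this subsection. Put
$$
 S=\{p\in\Sigma:\ x_2\ge0,\ x_3=\dots=x_n=0\},\qquad
 \gamma=S\cap\partial\Sigma .
$$
The differentials $dx_3,\dots,dx_n$ are independent on $\Sigma$ along $S$,
and on $\partial\Sigma$ along $\gamma$. At points of $C$ the same is true of
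$dx_2,\dots,dx_n$. Thus $S$ is a compact surface bounded by $\gamma\cup C$,
with corners at the two ends of $\gamma$. Rotation of $S$ defines a smooth
map
\begin{equation}\label{sweep}
 S\times S^{n-2}\longrightarrow\Sigma,
\end{equation}
which takes $(S\setminus C)\times S^{n-2}$ diffeomorphically onto
$\Sigma\setminus C$. In particular $S\setminus C$ and $S$ are connected.

On $S$ we write $x_1=s\cos\phi$ and $x_2=\rho=s\sin\phi$, with
$0\le\phi\le\pi$, so that $K=\partial_\phi$. The surface $S$ is immersed in
the totally geodesic three-space $\{x_3=\dots=x_n=0\}$, in which $e_r$,
$e_z$ and $e_\phi=K/s$ form an orthonormal frame. Its unit normal there is
$N$, and $N_\phi=\ip N{e_\phi}=u/s$. The field $F$ is tangent to $S$. On
$\Gamma$ the angle $\theta$ is $SO(V)$-invariant, so it is a function of
$\phi$ alone.

\begin{lemma}\label{monotone}
In the monotone case, $N_\phi>0$ on $S\setminus(\gamma\cup C)$, and
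$\theta'(\phi)>0$ for $0<\phi<\pi$. Furthermore $|h(R)|<1$, and
\begin{equation}\label{moment}
 \int_0^\pi e^{i\theta(\phi)}\cos\phi\,\sin^{n-2}\!\phi\,d\phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
The part of $\Sigma$ where $x_2>0$ is the product of $S\setminus C$ with an
open hemisphere, and so is connected. On it $u$ is a nontrivial nonnegative
solution of $Lu=0$. The strong maximum principle gives $u>0$ at interior
points, and the boundary point lemma gives $\partial_\nu u<0$ at points of
$\partial\Sigma$ with $x_2>0$. By Lemma~\ref{jacobi}, $\theta'>0$. The other
two assertions now follow from \eqref{flux}.
\end{proof}

We orient $S$ by $N$, the three-space being oriented so that the area form
$da$ of $S$ satisfies $N_\phi\,da=c\,dz\wedge dr$.

\begin{lemma}\label{potential}
In the monotone case, and under Hypothesis B, there is a smooth function
$\Psi$ on $S$ such that
\begin{equation}\label{dpsi}
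 d\Psi=\rho^{n-2}\,\iota_F\,da\ \text{ on }S,\qquad \Psi=0\ \text{ on }C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\rho^{n-2}\iota_F\,da$. The pullback of $\tau$ under
\eqref{sweep} is $\pm\eta\wedge\vol_{S^{n-2}}$. Let $\beta$ be a path in $S$
that is either closed or has both ends on $C$. Since \eqref{sweep} collapses
the sphere over each point of $C$, the image of $\beta\times S^{n-2}$ is a
closed cycle. The integral of the exact form $\tau$ over it vanishes, and so
$\int_\beta\eta=0$. We may therefore define $\Psi(p)$ as the integral of
$\eta$ along any path from $C$ to $p$.
\end{proof}

\begin{lemma}\label{minimum}
The function $\Psi$ of Lemma~\ref{potential} is nonnegative on $\gamma$.
\end{lemma}

\begin{proof}
The function $|h|$ is nondecreasing and $|h(R)|<1$. We can thus choose
$r_0>R$, with $r_0<\pi/2$ if $\kappa=1$, such that $|h|<1$ on $[0,r_0]$. Let
$p$ be a point at which $\Psi$ attains its minimum over the compact set
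$S\cap\{r\le r_0\}$. This set contains $\gamma$, so it suffices to show that
$p\in C$.

Suppose first that $p\notin\gamma\cup C$. Then $N_\phi>0$, and $(r,z)$ are
coordinates on $S$ near $p$. By \eqref{force} and \eqref{dpsi},
\begin{equation}\label{partials}
 \Psi_r=\frac{c\,\rho^{n-2}}{N_\phi}\,\bigl(1-N_z^2+hN_r\bigr),\qquad
 \Psi_z=\frac{c^2\rho^{n-2}}{N_\phi}\,N_z\,(N_r+h).
\end{equation}
Since $z$ is unconstrained, $\Psi_z(p)=0$. Hence $N_z=0$ or $N_r=-h$ at $p$.
In the first event
$$
 1-N_z^2+hN_r\ge1-|h|>0,
$$
and in the second
$$
 1-N_z^2+hN_r=1-N_z^2-N_r^2=N_\phi^2>0 .
$$
Thus $\Psi_r(p)>0$. We can then lower $\Psi$ by decreasing $r$, which is
permitted even if $r(p)=r_0$. This is a contradiction.

Suppose next that $p\in\gamma\setminus C$. Since $R<r_0$, the function
$\Psi$ has a local minimum on $S$ at $p$. Put $\varepsilon=da(\nu,e_\phi)=\pm1$.
Along $\gamma$ we have
\begin{equation}\label{tangential}
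 d\Psi(e_\phi)=\varepsilon\rho^{n-2}\ip F\nu,\qquad
 d\Psi(\nu)=-\varepsilon\rho^{n-2}\ip F{e_\phi}.
\end{equation}
The first of these vanishes at $p$, so \eqref{forcebdry} gives
$\sin\theta=h(R)$ and $F=0$ there. Hence $d\Psi(p)=0$, and at $p$
$$
 \nabla^2\Psi(e_\phi,e_\phi)=\varepsilon\rho^{n-2}\ip{\nabla_{e_\phi}F}\nu,
 \qquad
 \nabla^2\Psi(\nu,\nu)=-\varepsilon\rho^{n-2}\ip{\nabla_\nu F}{e_\phi}.
$$
To compute the first derivative of $F$ we differentiate \eqref{forcebdry}
along $\gamma$. For the second we use the identity $\ip FK=-c\,N_z\,u$, which
holds near $p$ by \eqref{force}, together with $u=0$ and
$\partial_\nu u=-\theta'$ on $\gamma$. We find
$$
 \ip{\nabla_{e_\phi}F}\nu=\ip{\nabla_\nu F}{e_\phi}
 =\frac cs\,\theta'\cos\theta\qquad\text{at }p .
$$
This number is not zero, because $\theta'>0$ and $|\sin\theta|=|h(R)|<1$.
The two second derivatives of $\Psi$ therefore have opposite signs. So
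$\Psi$ decreases from $p$ either along $\gamma$ or in the inward direction
$-\nu$, which is again a contradiction.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{t1}
Let $n\ge4$, and let $\Sigma$ have index at most $n-3$. If Hypothesis A or
Hypothesis B holds, then $\Sigma$ is a cap.
\end{theorem}

\begin{proof}
We may assume Hypothesis B. By Lemmas~\ref{rotational} and
\ref{alternative}, we need only exclude the monotone case. In that case,
regard the restriction of $\Psi$ to $\gamma$ as a function of $\phi$. It
vanishes at $\phi=0$ and $\phi=\pi$. By \eqref{forcebdry} and
\eqref{tangential},
$$
 \Psi'(\phi)=k\,\bigl(\sin\theta-h(R)\bigr)\sin^{n-2}\!\phi
$$
with a constant $k\ne0$. We integrate by parts and use \eqref{moment},
together with $\int_0^\pi\cos\phi\,\sin^{n-2}\!\phi\,d\phi=0$. This gives
$$
 \int_0^\pi\Psi\sin\phi\,d\phi=\int_0^\pi\Psi'\cos\phi\,d\phi=0 .
$$
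By Lemma~\ref{minimum}, $\Psi\equiv0$ on $\gamma$. Then $\sin\theta$ is
constant, contrary to Lemma~\ref{monotone}.
\end{proof}

\begin{corollary}
If $n\ge4$ and $\Sigma$ is simply connected but is not a cap, then its index
is at least $n-2$.
\end{corollary}

\begin{theorem}\label{t2}
Let $n\ge4$ and $H_1(\Sigma;\R)=0$. Then $\Sigma$ is stable if and only if
it is a cap. In particular, a stable immersed $n$-ball of constant mean
curvature in $\R^{n+1}$ that spans a round $(n-1)$-sphere is a flat ball or
a spherical cap.
\end{theorem}

\begin{proof}
If $\Sigma$ is stable, its index is at most $1\le n-3$, and
Theorem~\ref{t1} applies. Conversely, a cap that lies in a geodesic sphere
is stable because the whole sphere is stable \cite{BCE}. For any other cap
we have $|A|^2+n\kappa=n(H^2+\kappa)\le0$, and so $Q\ge0$.
\end{proof}

\section{The case of arbitrary topology}\label{general}

Hypothesis B entered only in Lemma~\ref{potential}. Without it the potential
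may be multivalued, or may take different constant values on different
components of $C$, and the proof of Lemma~\ref{minimum} no longer yields a
sign on $\gamma$. Lemmas~\ref{alternative} and \ref{monotone} remain valid,
however. They lead to a criterion that involves only the boundary.

\begin{theorem}\label{t3}
Let $n\ge4$, and let $\Sigma$, of any topological type, have index at most
$n-3$. If $\max_\Gamma\theta-\min_\Gamma\theta\le2\pi$, then $\Sigma$ is a
cap.
\end{theorem}

\begin{proof}
Again it is enough to exclude the monotone case. For $0\le\phi\le\pi/2$ put
$$
 \lambda(\phi)=\tfrac12\bigl(\theta(\pi-\phi)-\theta(\phi)\bigr),\qquad
 \mu(\phi)=\tfrac12\bigl(\theta(\pi-\phi)+\theta(\phi)\bigr).
$$
When the contributions of $\phi$ and $\pi-\phi$ are combined,
\eqref{moment} becomes
\begin{equation}\label{folded}
 \int_0^{\pi/2}e^{i\mu}\sin\lambda\,\cos\phi\,\sin^{n-2}\!\phi\,d\phi=0 .
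\end{equation}
Since $\theta'>0$, we have $0<\lambda<\lambda(0)\le\pi$ and
$|\mu'|<-\lambda'$ for $0<\phi<\pi/2$. The total variation of $\mu$ is thus
less than $\pi$, and there is a constant $\mu_0$ with $|\mu-\mu_0|<\pi/2$
throughout. After multiplication by $e^{-i\mu_0}$, the integrand in
\eqref{folded} has positive real part on the open interval. This is a
contradiction.
\end{proof}

The condition on $\theta$ is met whenever $e^{i\theta}$ omits a value. This
happens, for example, if $\Sigma$ is transverse to $\Pi$ along $\Gamma$, or
if a neighborhood of $\partial\Sigma$ lies on one side of $\Pi$.

Taken together, Theorems~\ref{t1} and \ref{t3} show what a stable
hypersurface other than a cap would have to look like when $n\ge4$. It would
be invariant under $SO(n-1)$ and monotone in $\phi$. Its conormal would turn
through more than $2\pi$ from one pole of $\Gamma$ to the other. Finally, it
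would carry a nonzero axial force across some closed cycle. For $n\ge4$, the
stable spherical cap conjecture is thus reduced to the following statement,
which we have not been able to prove.

\begin{conjecture}
No stable hypersurface has all three of these properties.
\end{conjecture}

\appendix
\section*{Appendix}

In Lemma~\ref{three} we used the following fact, which is familiar from the
center transversal theorem of \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} and
of Dol'nikov. {\em If vectors $a_1(E),\dots,a_{n-3}(E)\in E$ depend
continuously on the three-dimensional subspace $E\subset\R^n$, then for some
$E$ they all vanish.}

Such vectors form a section of the sum of $n-3$ copies of the tautological
bundle over the Grassmannian. The rank of this bundle is $3(n-3)$, which is
the dimension of the base. It therefore suffices to exhibit one section with
a single, nondegenerate zero, for the Euler number modulo two is then
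nonzero and every continuous section has a zero.

Let $b_1,\dots,b_n$ be the standard basis of $\R^n$, and assign to $E$ the
orthogonal projections of $b_4,\dots,b_n$ onto $E$. This section vanishes
only at $E_0=\operatorname{span}(b_1,b_2,b_3)$. If $E$ is the graph of a
small linear map $B:E_0\to E_0^\perp$, the projection of $b_j$ onto $E$ is
$B^{*}b_j+O(|B|^2)$ for $j\ge4$. Hence the zero is nondegenerate.

\end{document}
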